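# Filling of the Hofstadter Gaps by Electron Correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-electron spectrum of the square-lattice Hubbard model in a uniform magnetic field is studied without approximation. For every flux, and for every interaction $U$ outside a set of Hausdorff dimension zero, it is proved to be the whole real line at all nonzero temperatures and all chemical potentials. For every $U\neq0$ it contains an interval. The Cantor set of mean field theory therefore survives at no nonzero temperature.

## 1. Introduction

Free electrons on a square lattice with $\alpha$ flux quanta per plaquette have the spectrum $\Sigma$ computed by Hofstadter [1]. It consists of $q$ bands when $\alpha=p/q$, and it is a Cantor set of zero measure when $\alpha$ is irrational [2,3].

Interactions were included at the Hartree level by Gudmundsson and Gerhardts [4]. For the Hubbard model, Doh and Salk [5] showed that a mean field with staggered magnetization $m_s$ gives, up to a constant shift, the energies
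$$\pm\sqrt{E^2+(m_sU/2)^2},\qquad E\in\Sigma. \tag{1}$$
This is again a Cantor set, and they inferred that correlations beyond mean field would preserve this property. Small-cluster diagonalization suggests instead that the fine structure is smeared [6], and quantum Monte Carlo work left the matter open [7]. Rigorously, a ground-state gap at the Fermi level is stable under weak interactions [8,9], at arbitrary flux [10]. Unbounded spectral supports are known for some spin models [11,12], but unboundedness does not exclude gaps. The idea that a restricted spectral function forces a theory to be free goes back to [13,14].

Here we study the support $\mathcal S$ of the exact spectral function at nonzero temperature. Theorem 1 states that, for every $\alpha$, $\mathcal S=\mathbb R$ for all $U$ outside a set of zero logarithmic capacity. No smallness of $U$ is assumed. Theorem 2 states that $\mathcal S$ contains an interval for every $U\ne0$. We know of no earlier proof of full support, even at zero field.

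## 2. Exact Spectrum of Interacting Electrons

**The model.** With unit hopping and sites $\mathbf r=(x,y)$, the one-particle Hamiltonian in the Landau gauge is
$$(h\psi)(x,y)=-\psi(x+1,y)-\psi(x-1,y)-e^{2\pi i\alpha x}\psi(x,y+1)-e^{-2\pi i\alpha x}\psi(x,y-1). \tag{2}$$
Its spectrum is $\Sigma$. Let $\tau_t$ be the infinite-volume Heisenberg evolution generated by
$$H=\sum_{\mathbf r,\mathbf r'}\sum_{s=\uparrow,\downarrow}h(\mathbf r,\mathbf r')\,c^\dagger_{\mathbf rs}c_{\mathbf r's}+U\sum_{\mathbf r}n_{\mathbf r\uparrow}n_{\mathbf r\downarrow}. \tag{3}$$
Take any equilibrium (KMS) state, at any chemical potential and any inverse temperature $0\le\beta<\infty$. With $c=c_{\mathbf 0\downarrow}$, the local spectral function $A$ and the one-electron spectrum $\mathcal S$ are defined by
$$\langle\{\tau_t(c^\dagger),c\}\rangle=\int e^{i\omega t}A(d\omega),\qquad \mathcal S=\operatorname{supp}A. \tag{4}$$
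At $U=0$ we have $\mathcal S=\Sigma$, and (1) is the mean field approximation to $\mathcal S$.

For a Schwartz function $f$ put $\hat f(\omega)=\int f(t)e^{i\omega t}dt$ and $c^\dagger(f)=\int f(t)\tau_t(c^\dagger)dt$. Then $\int|\hat f|^2dA=\langle\{c^\dagger(f),c^\dagger(f)^\dagger\}\rangle$. For an open interval $I$ let $\mathcal D_I=\{f:\hat f\in C_c^\infty(I)\}$. KMS states of the fermion algebra are faithful [15], so
$$A(I)=0\iff c^\dagger(f)=0\ \text{ for all } f\in\mathcal D_I. \tag{5}$$
Thus $\mathcal S$ depends only on $\alpha$ and $U$, and the right side of (5) may be tested in any representation.

We test it on $n$ spin-up electrons, which move freely with $H_\uparrow=\sum_jh_j$. After a spin-down electron is added, the Hamiltonian is $H_U=H_\uparrow+h+UV$. Here $V=\sum_jV_j$, and $V_j$ projects on the configurations in which electron $j$ shares its site with the added one. By antisymmetry $0\le V\le1$. Define
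$$C(f;U)=\int f(t)\,e^{itH_U}c^\dagger e^{-itH_\uparrow}dt. \tag{6}$$
This is smooth in real $U$, because $\|\partial_U^je^{itH_U}\|\le|t|^j$. Write $C^{(m)}(f)$ for its Taylor coefficients at $U=0$.

Let $Z_I$ be the closed set of real $U$ at which (6) vanishes for all $n$ and all $f\in\mathcal D_I$. By (5), $A(I)=0$ implies $U\in Z_I$. After two preparatory steps we show that some $C^{(m)}(f)$ is nonzero, and deduce that $Z_I$ has zero capacity.

**Properties of Harper's equation.** On waves $\psi(x)e^{i\theta y}$ the operator (2) becomes
$$(\mathsf h_\theta\psi)(x)=-\psi(x+1)-\psi(x-1)-2\cos(2\pi\alpha x+\theta)\psi(x). \tag{7}$$
Put $\mathsf h=\mathsf h_0$ and $G(z)=(z-\mathsf h)^{-1}$. Let $\sigma\subset[-4,4]$ be the spectrum of $\mathsf h$, and let $E_+=\max\sigma$.

The following facts are standard [16]. The set $\sigma$ has no isolated points, and it lies in the essential spectrum of every half-line restriction of $\mathsf h$. The density of states $\mathsf n$ of $\mathsf h$ has no atoms. For irrational $\alpha$ we have $\sigma=\Sigma$, and $\mathsf n$ is the spectral measure of $h$ at every site. The Lyapunov exponent is
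$$L(z)=\int\log|z-E|\,d\mathsf n(E)\ge0. \tag{8}$$
It vanishes exactly on $\sigma$. This is Floquet theory for rational $\alpha$, and a theorem of Bourgain and Jitomirskaya [17] otherwise.

For every $\epsilon>0$, uniformly on compact subsets of $\mathbb C\setminus[-4,4]$,
$$|G(z;x,x')|\le Ce^{-(L(z)-\epsilon)|x-x'|}. \tag{9}$$
Indeed, for $x'>x$ one has $G(z;x',x)=G(z;x,x)\prod_{x<j\le x'}(-\mathsf m_j(z))$, where $\mathsf m_j$ is the Green function of the half-line $[j,\infty)$ at its end point. Now $\log|\mathsf m_j|$ is continuous in $z$ and in the phase $2\pi\alpha j$, with mean $-L(z)$ along the orbit. Unique ergodicity of the rotation on the orbit closure gives (9).

By the maximum principle, $L$ dominates the Green function of $[E_+-8,E_+]$. That is, $L(E_+-4+4\cosh\zeta)\ge|\operatorname{Re}\zeta|$. Letting $\zeta\to0$ gives
$$|\operatorname{Im}E|=o(L(E))\quad(E\to E_+),\qquad L(E_++s)\ge\tfrac12\sqrt s\quad(s>0\text{ small}). \tag{10}$$
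The first relation says that electrons near the spectral edge are slow.

Next let $\phi,\phi'$ be real continuous functions, neither vanishing identically on $\sigma$. We claim that
$$W=\phi'(\mathsf h)\,1_{x\ge0}\,\phi(\mathsf h)\quad\text{has infinite rank.} \tag{11}$$
First, $\phi(\mathsf h)$ annihilates no finitely supported $u\ne0$. If it did, $\psi_z=G(z)u$ would be analytic across an open interval meeting $\sigma$. Let $p$ be the last point of the support of $u$. Then $\psi_z(p)\not\equiv0$, so $\mathsf m_{p+1}=-\psi_z(p+1)/\psi_z(p)$ would be meromorphic across that interval. This is impossible on the essential spectrum. The same argument applies to $\phi'$.

Second, $[\mathsf h^k,1_{x\ge0}]$ is a finite matrix of rank $2k$, since it consists of two triangular $k\times k$ blocks with diagonal entries $\pm1$. Hence $[\mathsf h^k,W]$ has rank $2k$. So $W$ has rank at least $k$ for every $k$, which proves (11).

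**Separation of free electrons.** We show that at every flux, and for every state $\Psi$,
$$\lim_{T\to\infty}\frac1T\int_0^T\|Ve^{itH_0}\Psi\|\,dt=0. \tag{12}$$
By linearity and density it suffices to treat $V_j$ on products of site vectors. By the Schwarz inequality it is then enough that $\sum_{\mathbf r}|e^{ith}(\mathbf r,\mathbf 0)|^4$ have zero time average.

Let $\Theta_{\mathbf a}$ be the magnetic translations, which commute with $h$. Say that a bounded operator $Y$ has momentum $\mathbf k$ if $\Theta_{\mathbf a}Y\Theta_{\mathbf a}^\dagger=e^{-i\mathbf k\cdot\mathbf a}Y$ for all $\mathbf a$. An example is the multiplication operator $e_{\mathbf k}=e^{i\mathbf k\cdot\mathbf r}$. Complete these operators in the norm $\|Y\delta_{\mathbf 0}\|=\|Y^\dagger\delta_{\mathbf 0}\|$ to a Hilbert space $\mathcal H_{\mathbf k}$, with inner product $(\cdot,\cdot)$.

On $\mathcal H_{\mathbf k}$ the map $\mathcal L_{\mathbf k}=[h,\cdot]$ is self-adjoint, with norm at most $2\|h\|$. Under the identification $Y\mapsto Y\delta_{\mathbf 0}$ with $\ell^2(\mathbb Z^2)$, it is a trigonometric polynomial in $\mathbf k$. Parseval's formula identifies the Hilbert–Schmidt operators with $\int^\oplus\mathcal H_{\mathbf k}\,d\mathbf k$.

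The Fourier transform of $|e^{ith}(\mathbf r,\mathbf 0)|^2$ is $(e_{\mathbf k},e^{-it\mathcal L_{\mathbf k}}e_{\mathbf k})$. By the theorems of Parseval and Wiener, we need only show that the spectral measure of $e_{\mathbf k}$ has no atom for almost every $\mathbf k$.

Suppose that atoms of weight at least some $\epsilon>0$ occur on a set of $\mathbf k$ of positive measure, and let $\nu(\mathbf k)$ be the lowest one. The time average $Y_{\mathbf k}$ of $e^{-it\nu(\mathbf k)}e^{ith}e_{\mathbf k}e^{-ith}$ is a nonzero contraction of momentum $\mathbf k$, and $[h,Y_{\mathbf k}]=\nu(\mathbf k)Y_{\mathbf k}$. By Lusin's theorem, $Y_{\mathbf k}$ and $Y_{\mathbf k}^\dagger$ are strongly continuous on a compact set $B$ of positive measure. The product
$$P=Y_{\mathbf k_1}^\dagger Y_{\mathbf k_2}Y_{\mathbf k_3}^\dagger Y_{\mathbf k_4}Y_{\mathbf k_5}^\dagger Y_{\mathbf k_6}$$
has $P(\mathbf 0,\mathbf 0)>0$ when all $\mathbf k_j$ coincide. After shrinking $B$, we have $P(\mathbf 0,\mathbf 0)\ne0$ for all $\mathbf k_j\in B$.

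If $\sum(-1)^j\mathbf k_j=0$, then $P$ is an eigenvector of $\mathcal L_{\mathbf 0}$ that is not orthogonal to the identity. Its eigenvalue $\sum(-1)^j\nu(\mathbf k_j)$ must vanish. Thus $\nu(\mathbf k)-\nu(\mathbf k')$ is a bounded additive function of $\mathbf k-\mathbf k'$ on $B-B$. This set contains a ball about zero by Steinhaus' theorem, and the function is linear there. Shrinking $B$ again, we have $\nu(\mathbf k)=\nu_0+\mathbf s\cdot\mathbf k$ on $B$. Each of the three possible cases is contradictory.

(i) Let $\alpha$ be irrational and $\mathbf s=0$. Then $X=\int_BY_{\mathbf k}d\mathbf k$ is a nonzero Hilbert–Schmidt operator, and $X^\dagger X$ commutes with $h$. So $h$ has an eigenvalue, although $\mathsf n$ has no atoms.

(ii) Let $\alpha$ be irrational and $\mathbf s\neq0$. Since $Y_{\mathbf k}=Y_{\mathbf k}1_\Sigma(h+\nu(\mathbf k))$, we get $\mathsf n(\Sigma-\nu)>0$ on a set of $\nu$ of positive measure. But $\int\mathsf n(\Sigma-\nu)\,d\nu=|\Sigma|=0$ by [2,3].

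(iii) Let $\alpha=p/q$. The energies at Bloch momentum $\mathbf p$ satisfy $D(E)=2\cos qp_1+2\cos qp_2$ for a fixed polynomial $D$ [18]. The operator $Y_{\mathbf k}$ shifts the momentum by $\mathbf k$ and the energy by $\nu(\mathbf k)$. By Fubini's theorem there are $\mathbf p$ and $E$ such that
$$D(E+\nu_0+\mathbf s\cdot\mathbf k)=2\cos q(p_1+k_1)+2\cos q(p_2+k_2)$$
on a set of $\mathbf k$ of positive measure, and hence identically. A polynomial cannot equal a nonconstant periodic function.

This proves (12).

**Expansion in $U$.** We now prove that
$$\text{for every open interval } I \text{ there are } n,\ m \text{ and } f\in\mathcal D_I \text{ with } C^{(m)}(f)\ne0. \tag{13}$$
Assume the contrary. We let the added electron exchange energy with $m$ slow electrons and then travel a distance $N$. The assumed gap will force this amplitude to decay too fast in $N$.

*Step 1: reduction to one dimension.* Insert $V=\sum_jV_j$ in the $m$th Dyson term of (6), and group the terms by the set of labels that occur. A set of $r$ labels contributes a permutation-symmetric $r$-body operator, independent of $n$, times the identity on the other electrons. By induction on $n$, each of these operators vanishes on antisymmetric states.

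For $r=m$ each label occurs exactly once. Taking matrix elements between Slater determinants, we obtain $\int f(t)F(t)\,dt=0$ for all $f\in\mathcal D_I$, where
$$F(t)=i^m\int_0^t\!dt_1\cdots\int_0^{t_{m-1}}\!\!dt_m\sum_{x_1,\dots,x_m}\det[\overline{g'_j(x_l,t_l)}]\,\det[g_j(x_l,t_l)]\prod_{l=0}^m e^{i(t_l-t_{l+1})\mathsf h}(x_{l+1},x_l). \tag{14}$$
Here $t_0=t$, $t_{m+1}=0$, $x_0=0$ and $x_{m+1}=N$. The orbitals $g_j,g_j'\in\ell^2(\mathbb Z)$ are arbitrary, and $g(\cdot,t)=e^{-it\mathsf h}g$.

To reach the one-dimensional form (14), multiply each orbital and the final state $\delta_N$ by $(2s)^{-1}\int_{-s}^se^{i\theta y}d\theta$. The matrix element becomes an average of expressions (14) in which each propagator has its own $\mathsf h_\theta$. These are continuous in the $\theta$'s and bounded by $C|t|^m$, so we may let $s\to0$.

The Combes–Thomas bound $\|e^{\lambda x}e^{it\mathsf h}e^{-\lambda x}\|\le e^{2|t|\sinh\lambda}$ gives, for $\lambda\ge0$,
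$$|F(t)|\le m!\,|t|^m\,e^{-\lambda N+2|t|\sinh\lambda}\prod_j\|g_j\|\,\|g'_j\|. \tag{15}$$
Also, $F$ is entire of exponential type at most $8m+4$. It is therefore the Fourier transform of a distribution supported in $[-8m-4,8m+4]\setminus I$. Let $R_N(z)$ be the Cauchy transform of this distribution, obtained by the replacement $e^{i\omega t}\to(z-\omega)^{-1}$.

Our orbitals will be bounded in norm as $N\to\infty$. By (15) with $\lambda=0$, $R_N$ is then bounded uniformly in $N$ on compact sets disjoint from $[-8m-4,8m+4]\setminus I$. In the remaining steps, constants $C$ may depend on everything except $N$ and the variables of summation and integration.

*Step 2: decay forced by the gap.* Fix $\omega_*\ne E_+$ and $r_0>0$ with $[\omega_*-r_0,\omega_*+r_0]\subset I$, and put $d=|\omega_*-E_+|$. Off the real axis $R_N$ is a Laplace transform of $F$. So (15), with $2\sinh\lambda=r_0/4$, gives $|R_N|\le Ce^{-\lambda N}$ for $|\operatorname{Im}z|\ge r_0/2$. The two-constants theorem on the disc $|z-\omega_*|\le r_0$ yields
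$$|R_N(z)|\le Ce^{-2\kappa N}\qquad(|z-\omega_*|\le r_0/2). \tag{16}$$
The rate $\kappa>0$ depends only on $r_0$, and in particular not on $m$. Since $L$ is upper semicontinuous, we can fix $0<\eta\le\min(1,r_0/4)$ such that $L(\zeta)\le\kappa$ for $|\zeta-E_+|\le3\eta$.

*Step 3: choice of contour and orbitals.* For an integer $m\ge d+1$ put $M=10m+5$, and let $\Gamma$ be the ellipse $z=2M\cos\varphi+i\eta\sin\varphi$. There is a constant $K$, depending only on $\eta$ and $d$, such that
$$L(z-s)\ge L(z-w)-\Lambda(z)|s-w|,\qquad\Lambda(z)=K(1+|z|)^{-2/3}, \tag{17}$$
whenever $z\in\Gamma$, $w\in[-d,d]$, $|\operatorname{Re}s|\le10m$ and $|\operatorname{Im}s|\le\eta/4$.

To see this, note that the points $z-s$ form a convex set at distance at least $\eta/4$ from $[-4,4]$. There $|\nabla L|\le4/\eta$ by (8), which settles $|z|\le4(d+5)$. For larger $|z|$, use $|\nabla L|\le4/|z|$ if $|s-w|\le|z|/2$. Otherwise use $L(z-s)\ge0$ and $L(z-w)\le\log(2|z|)$.

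Choose $v>0$ so small that
$$vK\le\tfrac12,\qquad 8vdK\le\eta,\qquad 12\pi vdK^2<\kappa\eta. \tag{18}$$
By (10) there is $0<\delta<1/3$ with $|\operatorname{Im}E|\le vL(E)$ for $|E-E_+|\le3\delta$. Choose distinct $a,a'\in\sigma\cap[E_+-\delta,E_+]$ such that $\nu=a'-a$ has the sign of $\omega_*-E_+$. Take them so close that $|\nu|\le\eta$ and $m=\lfloor d/|\nu|\rfloor\ge d+1$. This fixes $m$. Put
$$w=m\nu,\qquad\rho=\frac1{v|\nu|},\qquad b(z)=v|\nu|\Lambda(z).$$
Then $|w|\le d$, $|\omega_*-w-E_+|\le\eta$, $b\le\delta/2$ and $2mb\le\eta/4$.

Let $\phi,\phi'\ge0$ be continuous, positive at $a$ and $a'$ respectively, and supported within distance $\min_\Gamma b$ of these points. By (11) there are sites $p_j,p_j'$, $1\le j\le m$, with $\det[W(p_i',p_j)]\neq0$. Let $\phi_N,\phi'_N$ be the convolutions of $\phi,\phi'$ with $\sqrt{N\rho/\pi}\,e^{-N\rho E^2}$. These are entire functions, and we take
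$$g_j=\phi_N(\mathsf h)\delta_{p_j},\qquad g_j'=\phi'_N(\mathsf h)\delta_{p'_j}.$$

*Step 4: a lower bound.* The lowest power of $t$ in (14) comes from $0\le x_1\le\dots\le x_m\le N$. The Cauchy–Binet formula therefore gives, as $z\to\infty$,
$$R_N(z)=(-1)^ND_Nz^{-N-m-1}+O(z^{-N-m-2}),\qquad D_N=\det[\langle g_i',1_{[0,N]}g_j\rangle].$$
As $N\to\infty$, $D_N$ tends to $\det[W(p_i',p_j)]\ne0$.

The function $\log|R_N(z)|+(N+m+1)L(z-w)$ is subharmonic outside $\Gamma$, including at infinity, where it equals $\log|D_N|$. The harmonic measure of $\Gamma$ seen from infinity is $d\varphi/2\pi$. The mean value inequality and Fatou's lemma give
$$\int_0^{2\pi}S(z)\,d\varphi\ge0,\qquad S(z)=\limsup_{N\to\infty}\frac1N\log|R_N(z)|+L(z-w). \tag{19}$$

*Step 5: an upper bound.* We claim that
$$S(z)\le8vd\,\Lambda(z)^2\qquad(z\in\Gamma). \tag{20}$$
Fix $z\in\Gamma$, and write each orbital as a Cauchy integral over the boundary of the rectangle $|\operatorname{Re}E|\le5$, $|\operatorname{Im}E|\le b(z)$. Then $R_N(z)$ is a signed sum of $(m!)^2$ terms. Up to permutations of the $p_j$ and of the $p'_j$, each has the form
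$$\oint\sum_{x_1,\dots,x_m}\prod_{j=1}^m\left[\frac{dE_j\,dE_j'}{(2\pi i)^2}\,\phi_N(E_j)G(E_j;x_j,p_j)\,\phi'_N(E'_j)G(E'_j;x_j,p'_j)\right]\prod_{l=0}^mG(z-s_l;x_{l+1},x_l), \tag{21}$$
where $s_l=\sum_{j\le l}(E_j'-E_j)$. With the contour held fixed, this follows from (14) by Laplace transformation when $|\operatorname{Im}z|$ is large. It extends analytically to the exterior of the rectangle $|\operatorname{Re}z|\le10m+4$, $|\operatorname{Im}z|\le\eta/4$, which contains $\Gamma$.

For $0\le k<N$ let $l(k)$ be the last index with $x_l\le k$. Propagator number $l(k)$ crosses the bond $(k,k+1)$, and all later vertices lie to its right. Hence
$$\sum_k\big(m-l(k)\big)\le\sum_j\min(|x_j|,N).$$
We also have $|s_l-w|\le(m-l)|\nu|+\sum_j(|E_j-a|+|E'_j-a'|)$. Apply (9), assign each bond $k$ to propagator $l(k)$, and use (17). For all small $\epsilon>0$, the last product in (21) is then bounded by
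$$Ce^{-\epsilon\sum_l|x_{l+1}-x_l|}\,e^{-N(L(z-w)-2\epsilon)}\prod_je^{N\Lambda(|E_j-a|+|E'_j-a'|)+\Lambda|\nu|\min(|x_j|,N)}. \tag{22}$$

We share the last product in (22) among the $2m$ orbitals. Consider one of them, with contour variable $E$. Let $\xi$ be the distance from $\operatorname{Re}E$ to the support of $\phi$. Then $|E-a|\le\xi+2b$ and $|\phi_N(E)|\le C\sqrt N e^{N\rho(b^2-\xi^2)}$.

If $\xi\le\delta$, then $|E-E_+|\le3\delta$ and $|\operatorname{Im}E|=b$, so $L(E)\ge b/v=\Lambda|\nu|$. By (9), $|G(E;x,p)|\le Ce^{-\Lambda|\nu||x|/2}$. If instead $\xi>\delta$, then $\xi>|\nu|$, so $\Lambda|\nu|\min(|x|,N)\le N\Lambda\xi$. In both cases
$$|\phi_N(E)G(E;x,p)|\,e^{N\Lambda|E-a|+\frac12\Lambda|\nu|\min(|x|,N)}\le C\sqrt N\,e^{N(\rho b^2-\rho\xi^2+2\Lambda\xi+2\Lambda b)}\le C\sqrt N\,e^{4Nv|\nu|\Lambda^2}.$$
The primed orbitals obey the same bound. The first exponential in (22) makes the sum over the $x_j$ bounded. Multiplying the $2m$ bounds, using $m|\nu|\le d$, and letting $\epsilon\to0$ proves (20).

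*Step 6: the contradiction.* On the part of $\Gamma$ with $|\operatorname{Re}z-\omega_*|\le\eta$, we have $S\le-\kappa$ by Step 2. This part has $\varphi$-measure at least $2\eta/M$. Moreover,
$$\int_0^{2\pi}\Lambda^2\,d\varphi\le4K^2\int_0^{\infty}(1+4M\varphi/\pi)^{-4/3}d\varphi=\frac{3\pi K^2}M.$$
By (20) and (18),
$$\int_0^{2\pi}S\,d\varphi\le\frac{-2\kappa\eta+24\pi vdK^2}{M}<0.$$
This contradicts (19) and proves (13).

**Arbitrary interaction strength.** Let $m$ be the least order for which (13) holds. Fix the corresponding $n$ and $f$, and a vector $\Phi$ with $\Psi=C^{(m)}(f)\Phi\ne0$.

For integers $T\ge1$ put $f_T(t)=f(t)e^{-t^2/T}$. Define $g_T\in\mathcal D_I$ by $\hat g_T=\chi\hat f_T$, where $\chi\in C_c^\infty(I)$ equals one near the support of $\hat f$. Since $\hat f_T$ is the convolution of $\hat f$ with a Gaussian of variance $2/T$, we have $g_T\to f$ in Schwartz space, and
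$$\|g_T-1_{[-T,T]}f_T\|_1\le Ce^{-c_1T}$$
for some $c_1>0$. By the minimality of $m$ and Taylor's theorem, for real $U$ and $u$,
$$\|C(g_T;U)\|\le C|U|^m,\qquad T^mC(g_T;u/T)\Phi\to u^m\Psi, \tag{23}$$
with a constant independent of $T$.

Consider the entire function
$$a_T(U)=\int_{-T}^Tf_T(t)\,\big\langle e^{iTH_0}\Psi,\ e^{i(T+t)H_U}c^\dagger e^{-itH_\uparrow}\Phi\big\rangle\,dt.$$
Because $0\le V\le1$ and $0\le T+t\le2T$, it is bounded by $\|f\|_1$ in the upper half plane, and by $\|f\|_1e^{2T|\operatorname{Im}U|}$ everywhere. Uniformly in real $U$,
$$a_T(U)=\big\langle e^{-iTH_U}e^{iTH_0}\Psi,\ C(g_T;U)\Phi\big\rangle+O(e^{-c_1T}). \tag{24}$$
At $U=u/T$, the left vector differs from $\Psi$ by at most $(|u|/T)\int_0^T\|Ve^{itH_0}\Psi\|dt$. This tends to zero by (12).

Put $B_T(u)=T^ma_T(u/T)/(u+i)^m$. Each $B_T$ is bounded and analytic in the upper half plane. By (23) and (24), its boundary values are bounded uniformly in $T$ and converge pointwise to $\|\Psi\|^2u^m/(u+i)^m$. The Poisson formula gives
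$$\lim_{T\to\infty}B_T(i\gamma)=\|\Psi\|^2\Big(\frac\gamma{1+\gamma}\Big)^m\qquad(\gamma>0). \tag{25}$$

Now suppose that $Z_I$ has positive logarithmic capacity. The functions $T^{-1}\log|a_T|$ are subharmonic and locally uniformly bounded above. By (24), their upper limit is at most $-c_1$ on $Z_I$. By the Brelot–Cartan theorem [19], this upper limit equals its upper semicontinuous regularization outside a set of zero capacity. It is therefore below $-c_1/2$ in a complex neighborhood of some point of $Z_I$. Hartogs' lemma then gives a bounded real interval $J_0$ on which $|a_T|\le e^{-c_1T/3}$ for all large $T$.

For $T\ge\gamma$, the interval $TJ_0$ has harmonic measure at least $c_2\gamma/T$ as seen from $i\gamma$, where $c_2>0$ depends only on $J_0$. The two-constants theorem yields
$$\limsup_{T\to\infty}|B_T(i\gamma)|\le Ce^{-c_1c_2\gamma/3},$$
with $C$ independent of $\gamma$. For large $\gamma$ this contradicts (25).

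Hence $Z_I$ has zero capacity, and so does the union of the $Z_I$ over intervals with rational end points. In addition, $C(f;U)=U^mC^{(m)}(f)+O(U^{m+1})$ is nonzero for all small $U\ne0$. We have proved the main result.

**Theorem 1.** *Let $\alpha$ be any real flux.*

*(a) For every real $U$ outside a set of zero logarithmic capacity, and hence of Hausdorff dimension zero, $\mathcal S=\mathbb R$ in every equilibrium state at nonzero temperature. The exceptional set depends only on $\alpha$.*

*(b) Any given open interval, in particular any Hofstadter gap, has positive spectral weight in these states for all sufficiently small $U\ne0$.*

**Intervals at every nonzero $U$.** A separate argument excludes a Cantor set even at the exceptional couplings. For rational $\alpha$, testing (5) on the vacuum gives $\mathcal S\supset\Sigma$, which contains intervals. So let $\alpha$ be irrational.

Let $\Omega$ be the state with the spin-up band full and the spin-down band empty. On the particle–hole states $\sum X(\mathbf r,\mathbf r')c^\dagger_{\mathbf r\downarrow}c_{\mathbf r'\uparrow}\Omega$, with $X$ Hilbert–Schmidt, the Hamiltonian acts as
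$$X\mapsto[h,X]+U(X-\operatorname{diag}X).$$
At momentum $\mathbf k$ this is $\mathcal L_{\mathbf k}+U-U(e_{\mathbf k},\cdot)\,e_{\mathbf k}$. For real $\lambda$ with $|\lambda|>2E_+=2\|h\|$, the vector $X_{\mathbf k}=(\mathcal L_{\mathbf k}-\lambda)^{-1}e_{\mathbf k}$ is therefore an eigenvector of energy $U+\lambda$ provided that
$$\Pi(\mathbf k,\lambda)\equiv U\big(e_{\mathbf k},(\mathcal L_{\mathbf k}-\lambda)^{-1}e_{\mathbf k}\big)=1. \tag{26}$$
This is the familiar spin-wave equation of a saturated ferromagnet.

At $\mathbf Q=(\pi,\pi)$ the operator $e_{\mathbf Q}$ anticommutes with $h$, which is the symmetry behind (1). Hence $\mathsf n$ is even, and
$$\Pi(\mathbf Q,\lambda)=U\int\frac{d\mathsf n(E)}{2E-\lambda},\qquad\Pi(\mathbf 0,\lambda)=-\frac U\lambda.$$
By (8) and (10), for small $s>0$,
$$\tfrac12\sqrt s\le L(E_++s)-L(E_+)\le s\int\frac{d\mathsf n(E)}{E_+-E}.$$
So the last integral diverges. For every $U\ne0$, equation (26) at $\mathbf Q$ thus has a solution $\lambda_0$, of sign opposite to $U$, with $|\lambda_0|>2E_+$.

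Jensen's inequality gives $\Pi(\mathbf 0,\lambda_0)<\Pi(\mathbf Q,\lambda_0)=1$, so the real analytic function $\Pi(\cdot,\lambda_0)$ is not constant. Since $\partial_\lambda\Pi\ne0$, equation (26) defines a continuous, nonconstant function $\lambda(\mathbf k)$ on an open disc about $\mathbf Q$. The range $J$ of $U+\lambda(\mathbf k)$ is an interval of positive length.

Take $\mathbf k_0$ in this disc and $E\in\Sigma$. Let $B$ be a small closed interval centered at $E$, and let $X=\int X_{\mathbf k}d\mathbf k$ over a small neighborhood of $\mathbf k_0$. Right multiplication by $1_B(h)$ commutes with $\mathcal L_{\mathbf k}$, so
$$X_{\mathbf k}1_B(h)=(\mathcal L_{\mathbf k}-\lambda(\mathbf k))^{-1}\big(e_{\mathbf k}1_B(h)\big)\ne0.$$
Hence some row of $X1_B(h)$ is nonzero. After a magnetic translation it is the row $\mathbf r=\mathbf 0$.

The operator $c$ maps $X$ to the one-hole state $X(\mathbf 0,\cdot)$, on which the Hamiltonian acts as right multiplication by $-h$. So $c^\dagger$ has a nonzero matrix element from energies arbitrarily near $-E$ to energies arbitrarily near $U+\lambda(\mathbf k_0)$. By (5), $E+U+\lambda(\mathbf k_0)\in\mathcal S$.

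**Theorem 2.** *For every flux and every $U\ne0$, the spectrum $\mathcal S$ at nonzero temperature contains an interval. For irrational flux it contains $\Sigma+J$, where $J$ is an interval of positive length.*

## 3. Conclusion

The Cantor set in the mean field formula (1) is absent from the exact one-electron spectrum at every nonzero interaction and temperature. Outside a set of couplings of zero capacity, no gap remains at all. This covers the Hofstadter gaps and the gap between the Hubbard bands, for attraction or repulsion of any strength, and it includes zero field.

We have not shown that $U=0$ is the only exceptional coupling in Theorem 1(a). The theorems concern the support of the spectral function, so the weight inside a former gap may be very small and the butterfly may remain visible. They do not apply to ground states: in the empty band, for example, the spectrum is $\Sigma$ for every $U$. They are therefore consistent with the gap stability results [8–10], and they leave the half-filled ground state open.
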